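# Feature Selection for Categorical Clustering with a Linear Exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

In Feature Selection we are given $n$ points with $m$ categorical features over an alphabet $\Sigma$. The task is to discard at most $\ell$ features so that the points admit a $k$-clustering of Hamming cost at most $B$. Bandyapadhyay, Fomin, Golovach and Simonov solved this problem in time $f(k,B,|\Sigma|)\cdot m^{O(|\Sigma|^k)}n^2$. We give a deterministic algorithm with running time
$$k^{O(k+B)}\cdot m^{2k-2}\cdot n^2$$
over any alphabet. For every fixed $k\ge2$, the single-exponential dependence on $B$ cannot be made subexponential unless $\mathsf{FPT}=\mathsf{W}[1]$.

The algorithm builds one list of partitions that contains an optimal clustering for every set of features of cost at most $B$. We prove unconditionally that such lists need both the exponent $2k-2$ and a factor $k^{\Omega(B)}$. The same method solves Robust $\ell_0$-Low Rank Approximation over a finite field with exponent $2r$ for rank $r$, which answers the main open question of Bandyapadhyay et al. It also gives single-exponential algorithms for their two problems of clustering with outliers.

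## 1 Introduction

A data set may have a clear cluster structure that is hidden by irrelevant attributes. The answers to a questionnaire, for example, may fall into a few typical profiles once the unrelated questions are ignored. Feature selection looks for attributes on which such a structure appears. When the attributes are categorical, two records are naturally compared by their Hamming distance, the number of attributes on which they disagree.

Bandyapadhyay, Fomin, Golovach and Simonov [3] formalized this task and studied it with the clustering cost $B$ as the parameter. They showed that it is fixed-parameter tractable when the number of clusters $k$ and the alphabet $\Sigma$ are fixed. The degree of their polynomial is $O(|\Sigma|^k)$, while their hardness reduction accounts only for a degree linear in $k$. We remove this exponential gap, and we determine the correct dependence on $B$ for each fixed $k$.

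## 2 Our results

Write $[n]=\{1,\dots,n\}$ and let $d_H$ denote the Hamming distance. The data points are the columns of a matrix $\mathbf A\in\Sigma^{m\times n}$, and the features are its rows. For $I\subseteq[m]$, let $\mathbf a^j_I$ be column $j$ restricted to $I$, and put
$$\operatorname{opt}_k(I)=\min\Big\{\sum_{j=1}^n d_H(\mathbf a_I^j,\mathbf c_{\pi(j)}) \;:\; \pi\colon[n]\to[k],\ \mathbf c_1,\dots,\mathbf c_k\in\Sigma^I\Big\}.$$
Clusters may be empty throughout the paper. All algorithms are deterministic, run on a word RAM, and return a solution when one exists.

> **Feature Selection**
>
> *Input:* A matrix $\mathbf A\in\Sigma^{m\times n}$ and integers $k\ge1$ and $B,\ell\ge0$.
>
> *Task:* Decide whether some $I\subseteq[m]$ with $|I|\ge m-\ell$ has $\operatorname{opt}_k(I)\le B$.

The case $k=1$ is solved by sorting the rows by cost. For general $k$, the algorithm of [3] takes time $(k'B)^{O(k'B)}|\Sigma|^{k'B}m^{O(k')}n^2$, where $k'=|\Sigma|^k$. We know of no later improvement. Our main theorem is as follows.

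**Theorem 1.** *For $k\ge2$ and every alphabet, Feature Selection can be solved in time $k^{O(k+B)}\cdot m^{2k-2}\cdot n^2$.*

The reduction in [3] turns an Independent Set instance with parameter $t$ into an instance with $k=t+1$ and $B=0$. An exponent $o(k)$ in Theorem 1 would therefore give an $f(t)|V|^{o(t)}$-time algorithm for Independent Set.

Theorem 1 rests on a structural result. Call a list of partitions of $[n]$ *$(k,B)$-complete* for $\mathbf A$ if, for every $I$ with $\operatorname{opt}_k(I)\le B$, it contains a partition attaining $\operatorname{opt}_k(I)$.

**Theorem 2.** *Let $k\ge 2$.*

1. *Every matrix has a $(k,B)$-complete list of size $k^{O(k+B)}m^{2k-2}$, computable in time $k^{O(k+B)}m^{2k-2}n^2$.*
2. *For every $\varepsilon>0$ there are a constant $B$ and binary matrices with arbitrarily large $m$ whose $(k,B)$-complete lists all have size at least $m^{2k-2-\varepsilon}$.*
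3. *For every positive integer $C\le k/12$ there are arbitrarily large $B$ and binary matrices whose $(k,B)$-complete lists all have size at least $k^{B/(12C)}m^{Ck}$.*

Thus the exponent $2k-2$ in part 1 is exact. Moreover, $k^{O(B)}$ cannot be replaced by $f(k)2^{O(B)}$, even if the exponent is relaxed to $O(k)$.

Parts 2 and 3 concern lists, whereas the next bound applies to all algorithms. The Exponential Time Hypothesis, used in [3], has recently been reported false [18] (see also [7, 16]), so we assume only $\mathsf{FPT}\neq\mathsf W[1]$.

**Theorem 3.** *Fix $k\ge2$. Unless $\mathsf{FPT}=\mathsf W[1]$, Feature Selection over the binary alphabet cannot be solved in time $2^{B/\lambda(B)}(mn)^{O(1)}$ for any computable, nondecreasing, unbounded function $\lambda\geq 1$.*

**Robust low-rank matrix approximation.** Our method also applies when the clusters are replaced by a subspace.

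> **Robust $\ell_0$-Low Rank Approximation**
>
> *Input:* An $m\times n$ matrix over $\mathrm{GF}(p)$ and integers $r\ge1$ and $B,\ell\ge0$.
>
> *Task:* Decide whether deleting at most $\ell$ columns and changing at most $B$ entries can make the rank at most $r$.

In [3] the exponent of $n$ for this problem is $O(p^r)$. The concluding question there is whether it can be made polynomial, or even linear, in the rank. It can be made linear.

**Theorem 4.** *Robust $\ell_0$-Low Rank Approximation can be solved in time $2^{O(B)}p^{rB+O(r^2)}\cdot n^{2r}m^2$.*

**Clustering with outliers.** In the next problem, points are deleted instead of features.

> **Constrained Clustering with Outliers**
>
> *Input:* A matrix $\mathbf A\in\Sigma^{m\times n}$, integers $k\geq 1$ and $B,\ell\geq 0$, and relations $R_1,\dots,R_m\subseteq\Sigma^k$.
>
> *Task:* Decide whether all but at most $\ell$ columns can be assigned, with total Hamming distance at most $B$, to centers $\mathbf c_1,\dots,\mathbf c_k$ satisfying $(\mathbf c_1[i],\dots,\mathbf c_k[i])\in R_i$ for all $i$.

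The version with unconstrained centers is $k$-Clustering with Column Outliers. The bounds in [3] for these two problems are $(kB)^{O(kB)}|\Sigma|^{kB}n^{O(k)}m^2$ and $2^{O(B\log B)}|\Sigma|^B(nm)^{O(1)}$, respectively.

**Theorem 5.** *Constrained Clustering with Outliers can be solved in time $2^{O(B)}|\Sigma|^{kB}(k|\Sigma|)^{O(k)}\cdot n^{2k}m^2$.*

**Theorem 6.** *$k$-Clustering with Column Outliers can be solved in time $2^{O(B)}|\Sigma|^B(nm)^{O(1)}$.*

**Related Work.** Marx [15] introduced a subhypergraph enumeration technique for consensus problems on strings. It has been applied to consensus strings with outliers [4], to categorical clustering and its variants [8, 9, 10], and to the problems above [3]. In the clustering applications it contributes a factor $2^{O(B\log B)}$. In particular, Theorem 6 improves the $2^{O(B\log B)}(nm)^{O(1)}$ bound of Fomin, Golovach and Panolan [8] already for binary data without outliers.

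**Paper Outline.** Section 3 explains the ideas, and Section 4 develops the enumeration tool. Section 5 uses it to solve a general labeling problem. The upper bounds follow in Sections 6 and 7, and the lower bounds in Section 8. Section 9 lists what remains open.

## 3 Our Techniques

The exponent $O(|\Sigma|^k)$ in [3] comes from treating each possible row of the matrix of centers separately. We work with decision trees instead. A tree with $k$ leaves inspects at most $k-1$ features, so for fixed $k$ and $B$ there are only $O(m^{k-1})$ relevant trees.

No single tree need reproduce an optimal clustering. However, if a tree is grown from a random ordering of the selected features, then it sends a given point to a given wrong cluster with probability at most $1/2$. Trees grown from random cuts between centers are known from explainable clustering [5, 6, 13, 14], where they give approximate solutions. Here we use them to recover an exact solution by a majority vote.

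The distribution on trees is unknown, so we enumerate all possible outcomes of such a vote. Let $\mathcal F$ be a family of subsets of $[N]$, and measure the distance between sets by the size of their symmetric difference. A set $Z\subseteq[N]$ is a *$d$-median* of $\mathcal F$ if there is a random member $F\in\mathcal F$ such that
$$|F\triangle Z|\le d\ \text{ always},\qquad \Pr[x\in F\triangle Z]\le\tfrac12\ \text{ for every }x\in[N].$$
We call this random member a *witness* for $Z$.

**Theorem 7.** *A family of $M\ge1$ subsets of $[N]$ has at most $16^dM^2$ $d$-medians. They can be listed in time $2^{O(d)}M^2N^2$.*

This theorem replaces Marx's enumeration. His counting bound rests on an entropy argument of Friedgut and Kahn [12]. Ours also uses entropy, but it bounds all medians at once and so avoids guessing a hypergraph. The factor $M^2$ is the source of the exponent $2(k-1)$.

To keep this exponent in the running time, we cannot scan the input once per candidate. We avoid this with a data structure built on the following result. It is [11, Theorem 1] applied to a uniform matroid.

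**Proposition 8 (representative families [11]).** *Given a family $\mathcal R$ of $s$-subsets of $[N]$ and an integer $q$, one can compute $\mathcal R'\subseteq\mathcal R$ with $|\mathcal R'|\le\binom{s+q}{s}$ such that every set of size at most $q$ that is disjoint from a member of $\mathcal R$ is disjoint from a member of $\mathcal R'$. This takes $2^{O(s+q)}|\mathcal R|$ operations in a prime field of size $O(N+s+q)$.*

## 4 Enumerating Medians

### 4.1 Counting

Logarithms are binary, $\mathrm H$ denotes entropy, and $\mathrm I$ denotes mutual information.

**Lemma 9.** *Let $X,Y$ be random bits with $\Pr[Y\ne v\mid X=v]\le1/2$ for every $v$ in the support of $X$. Then*
$$\mathrm H(X)\le2\,\mathrm I(X;Y)+4\Pr[X\ne Y].$$

*Proof.* Let $p$ be the distribution of $Y$. Fix $v$ in the support of $X$, and note that $p(v)>0$. Put $\gamma=\Pr[Y\ne v\mid X=v]$. Let $D_v$ be the relative entropy of the distribution of $Y$ given $X=v$ with respect to $p$, and let $g$ be the average of $p$ and the point mass at $v$. Since relative entropy with respect to $g$ is nonnegative,
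$$D_v\ge\mathbb E\Big[\log\frac{g(Y)}{p(Y)}\,\Big|\,X=v\Big]=(1-\gamma)\log\frac{1+p(v)}{2p(v)}-\gamma\ \ge\ \frac12\log\frac1{p(v)}-2\gamma .$$
Both sides of the last inequality are affine in $\gamma$, so it suffices to check the endpoints. At $\gamma=0$ it says $1+p(v)\ge2\sqrt{p(v)}$, and at $\gamma=1/2$ it says $1+p(v)\ge1$.

Now average over $v$, using $\mathbb E D_X=\mathrm I(X;Y)$ and $\mathbb E\log(1/p(X))\ge\mathrm H(X)$. ∎

**Lemma 10.** *A family of $M$ sets has at most $16^dM^2$ $d$-medians.*

*Proof.* Choose a $d$-median $Z$ uniformly at random, and then draw $F$ from a fixed witness for $Z$. View both as bit vectors. Given any value of $Z$, we have $F_x\ne Z_x$ with probability at most $1/2$. By averaging, the same holds given any value of $(Z_1,\dots,Z_x)$. Hence Lemma 9 applies to $(Z_x,F_x)$ conditioned on any value of $Z_{<x}$. By the chain rule,
$$\mathrm H(Z)=\sum_x\mathrm H(Z_x\mid Z_{<x})\le2\sum_x\mathrm I(Z_x;F_x\mid Z_{<x})+4\,\mathbb E|F\triangle Z|.$$
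Replacing $F_x$ by $F$ can only increase each information term, and the resulting sum is $\mathrm I(Z;F)\le\log M$. Thus $\mathrm H(Z)\le2\log M+4d$. ∎

### 4.2 Summaries

Fix integers $d\geq 0$ and $Q\ge1$. A subfamily $\mathcal G\subseteq\mathcal F$ is a *summary around* $X\subseteq[N]$ if the following hold for every $F\in\mathcal F\setminus\mathcal G$ with $|F\triangle X|\le d$.

- **(S1)** At least $Q$ members $G\in\mathcal G$ satisfy $|G\triangle X|\le|F\triangle X|$.
- **(S2)** For every set $Y$ of size at most $7d$ that is disjoint from $F\triangle X$, some $G\in\mathcal G$ satisfies $|G\triangle X|\le d$ and $Y\cap(G\triangle X)=\emptyset$.

For $0\le x\le N$, let $\mathcal F_x=\{F\cap[x]:F\in\mathcal F\}$.

**Lemma 11.** *After preprocessing a family $\mathcal F$ of $M$ sets in time $2^{O(d)}M^2N^2$, one can compute summaries of size $2^{O(d)}Q$ as follows.*

1. *Given $X\subseteq[x]$ and $P\in\mathcal F_x$ with $|P\triangle X|\le d+1$, a summary of $\mathcal F_x$ around $X$ takes time $2^{O(d)}QN$.*
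2. *Given only $X\subseteq[N]$, a summary of $\mathcal F$ around $X$ takes time $2^{O(d)}QN^2$.*

*Proof.* We preprocess each $\mathcal F_x$ separately. For all $P,F\in\mathcal F_x$ with $|F\triangle P|\le2d+1$ and all $C\subseteq F\triangle P$, call $R=(F\triangle P)\setminus C$ the *remainder* of $F$, and put $F$ into the bucket $(P,C,|R|)$.

In each bucket, apply Proposition 8 with $q=7d$ to the remainders and keep the selected members. Also keep $Q$ further members, or all of them if fewer remain. Store the buckets in a trie, so that an access takes time $O(N)$. This takes time $2^{O(d)}M^2N$ for each $x$.

For part 1, let $E=P\triangle X$. Return the kept members of all buckets $(P,C,s)$ with $C\subseteq E$. There are $2^{O(d)}$ such buckets.

To see that this is a summary, let $F$ be a member with $|F\triangle X|\le d$ that is not returned. Put $C=(F\triangle P)\cap E$ and $R=(F\triangle P)\setminus C$. Then $F$ lies in the bucket $(P,C,|R|)$, and $F\triangle X$ is the disjoint union of $R$ and $E\setminus C$. Any member $G$ of that bucket, with remainder $R'$, satisfies
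$$G\triangle X=R'\triangle(E\setminus C)\subseteq R'\cup(E\setminus C).$$
Hence $|G\triangle X|\le|F\triangle X|$. Since $F$ was not kept, at least $Q$ other members of the bucket were, which gives (S1). A set $Y$ as in (S2) avoids both $R$ and $E\setminus C$. It therefore avoids some kept remainder $R'$, and so it avoids the corresponding $G\triangle X$.

For part 2, go through $x=0,\dots,N$ and maintain a member of $\mathcal F_x$ within distance $d$ of $X\cap[x]$, starting with $\emptyset$. Any extension of the previous member to a member of $\mathcal F_x$ is within distance $d+1$ of $X\cap[x]$, so part 1 applies. By (S1), the summary contains a member within distance $d$ whenever $\mathcal F_x$ does. If there is none, then no member of $\mathcal F$ is within distance $d$ of $X$, and we return the empty family. Otherwise we continue, and we return the summary found at $x=N$. ∎

**Lemma 12.** *Let $\mathcal G$ be a summary of $\mathcal F$ around $Z$. Then $Z$ is a $d$-median of $\mathcal F$ if and only if it is a $d$-median of $\mathcal G$.*

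*Proof.* A witness in $\mathcal G$ is also one in $\mathcal F$. Conversely, let $F$ be a witness in $\mathcal F$, and put $W=\{x:\Pr[x\in F\triangle Z]>1/4\}$. Since $\mathbb E|F\triangle Z|\le d$, we have $|W|\le4d$.

For each outcome $F$ we choose $G_1,\dots,G_4\in\mathcal G$. If $F\in\mathcal G$, all four equal $F$. Otherwise we obtain them in turn from (S2), using
$$Y_a=\Big(W\cup\bigcup_{b<a}(G_b\triangle Z)\Big)\setminus(F\triangle Z),\qquad |Y_a|\le7d .$$
In both cases, an element $x\notin F\triangle Z$ lies in at most one of the sets $G_a\triangle Z$, and in none of them if $x\in W$.

Draw $F$, and let $G=G_a$ for a uniformly random $a\in[4]$. Then $|G\triangle Z|\le d$ always. For $x\in W$ we have $\Pr[x\in G\triangle Z]\le\Pr[x\in F\triangle Z]\le1/2$. For $x\notin W$ this probability is at most $1/4+1/4$. So $G$ is a witness. ∎

### 4.3 The Enumeration

*Proof of Theorem 7.* The count is Lemma 10. For the algorithm, apply Lemma 11 with $Q=1$. For $x=0,\dots,N$ we list the $d$-medians of $\mathcal F_x$, each with a member of $\mathcal F_x$ within distance $d$ of it. For $x=0$ the only median is $\emptyset$.

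Restricting a witness shows that every $d$-median of $\mathcal F_x$ equals $Z$ or $Z\cup\{x\}$ for a $d$-median $Z$ of $\mathcal F_{x-1}$. Extending the member stored with $Z$ gives a member of $\mathcal F_x$ within distance $d+1$ of both candidates. So Lemma 11(1) gives a summary around each of them.

By Lemma 12, it suffices to look for a witness in the summary. This is a linear program with one variable for each summary member within distance $d$. It has one constraint for each element on which such a member differs from the candidate. The program has size $2^{O(d)}$ and is solved in time $2^{O(d)}$. If it is feasible, we keep the candidate together with one of these members.

By Lemma 10, each of the $N$ rounds tests at most $2\cdot16^dM^2$ candidates, each in time $2^{O(d)}N$. ∎

We will use the theorem for strings over a finite set $L$. Let $\mathcal Y\subseteq(L\cup\{\bot\})^n$. A string $\pi\in L^n$ is *$B$-supported* by $\mathcal Y$ if there are a random $y\in\mathcal Y$ and a set $J$ of at most $B$ positions such that:

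- **(i)** $y(j)=\pi(j)$ always, for every $j\notin J$;
- **(ii)** $\Pr[y(j)=u]\le1/2$ for every $j$ and every $u\in L\setminus\{\pi(j)\}$.

**Corollary 13.** *If $|\mathcal Y|\le M$, then in time $2^{O(B)}|L|^{B+2}M^2n^2$ one can list at most $(256|L|)^BM^2$ strings that include all $B$-supported strings.*

*Proof.* Encode a string $y$ by the set $\hat y=\{(j,y(j)):y(j)\ne\bot\}\subseteq[n]\times L$. Suppose that $\pi$ is $B$-supported, and let $Z=\{(j,u):\Pr[y(j)=u]>1/2\}$. By (ii), $Z\subseteq\hat\pi$. By (i), $Z$ contains $(j,\pi(j))$ for all $j\notin J$. Every outcome $\hat y$ differs from $Z$ in at most two pairs for each $j\in J$, and nowhere else. Hence $Z$ is a $2B$-median of the encoded family.

List the $2B$-medians by Theorem 7. For each one that encodes a string with at most $B$ symbols $\bot$, output all ways of replacing these symbols by elements of $L$. ∎

## 5 The Algorithm for Pattern Fitting

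Theorems 1, 4 and 5 all follow from an algorithm for the next problem.

> **Pattern Fitting**
>
> *Input:* A matrix $\mathbf A\in\Sigma^{m\times n}$, an ordered set $L$ of *labels*, nonempty lists $L_1,\dots,L_n\subseteq L$, a set $\Phi$ of maps $L\to\Sigma$ called *patterns*, and integers $t,B\geq 0$.
>
> *Task:* Decide whether there are a set $I$ of $t$ rows, patterns $\phi_i\in\Phi$ for $i\in I$, and a *labeling* $\pi\in L_1\times\dots\times L_n$ whose cost
> $$|\{(i,j)\in I\times[n]:\mathbf A[i,j]\ne\phi_i(\pi(j))\}|$$
> is at most $B$.

### 5.1 Structural Lemma

A sequence $\sigma$ of pairs $(i,\phi)\in[m]\times\Phi$ defines a decision tree $T_\sigma$. Each node holds a set of labels, and the root holds $L$. A node holding $U$ is a leaf if every pattern in $\sigma$ is constant on $U$. Otherwise the node *uses* the first pair $(i,\phi)$ whose pattern is not constant on $U$. For each $a\in\phi(U)$ it then has a child holding $U\cap\phi^{-1}(a)$, reached by an edge marked $a$.

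Column $j$ descends from the root. At a node using $(i,\phi)$, it follows the edge marked $\mathbf A[i,j]$. If it reaches a leaf holding $U$, let $y_\sigma(j)$ be the least element of $U\cap L_j$. If a required edge is missing or this intersection is empty, let $y_\sigma(j)=\bot$. We call $y_\sigma$ a *tree string*.

**Lemma 14 (Structural Lemma).** *Fix any set $I$ of rows and patterns $(\phi_i)_{i\in I}$ for which some labeling has cost at most $B$. Then some labeling of minimum cost is $B$-supported by the tree strings.*

*Proof.* Put $\mathbf c_u=(\phi_i(u))_{i\in I}$. Let $\pi(j)$ be the least $u\in L_j$ minimizing $d_H(\mathbf a_I^j,\mathbf c_u)$. Then $\pi$ has minimum cost, and $J=\{j:\mathbf a^j_I\ne\mathbf c_{\pi(j)}\}$ has at most $B$ elements. Let $\sigma$ be a uniformly random ordering of the pairs $(i,\phi_i)$ with $i\in I$. Two labels $u,v$ share a leaf of $T_\sigma$ exactly when $\mathbf c_u=\mathbf c_v$.

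Fix $j$ and write $v=\pi(j)$. By the choice of $\pi$, the label $v$ is the least element of $L_j$ in its leaf. If $j\notin J$, then column $j$ follows the nodes holding $v$, so $y_\sigma(j)=v$. This proves (i).

For (ii), let $u\ne v$. If $u\notin L_j$ or $\mathbf c_u=\mathbf c_v$, then $y_\sigma(j)$ never equals $u$. Otherwise let
$$D=\{i\in I:\phi_i(u)\ne\phi_i(v)\}\neq\emptyset,$$
and consider the deepest node holding both $u$ and $v$. It uses a row of $D$. Every row of $D$ has a nonconstant pattern at this node, so the row used is the first element $i^*$ of $D$ in $\sigma$. Hence $y_\sigma(j)=u$ implies $\mathbf A[i^*,j]=\phi_{i^*}(u)$.

Column $j$ is at least as close to $\mathbf c_v$ as to $\mathbf c_u$. Within $D$, it therefore agrees with $\mathbf c_v$ in at least as many rows as with $\mathbf c_u$. These two sets of rows are disjoint, so it agrees with $\mathbf c_u$ in at most $|D|/2$ rows of $D$. Since $i^*$ is uniform in $D$, (ii) follows. ∎

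### 5.2 Testing a Labeling

For a labeling $\pi$, define the *price* of a row $\mathbf a\in\Sigma^n$ as $\min_{\phi\in\Phi}d_H(\mathbf a,\phi\circ\pi)$. The labeling extends to a solution exactly when some $t$ rows have total price at most $B$.

**Lemma 15.** *After preprocessing in time $2^{O(B)}m^2(n|\Sigma|)^2$, one can decide whether a given labeling extends to a solution in time $2^{O(B)}(|\Sigma||\Phi|)^{O(1)}n^2$.*

*Proof.* Group equal rows and record their multiplicities. Encode the distinct rows as subsets of $[n]\times\Sigma$, as in Corollary 13. This doubles Hamming distances. Apply Lemma 11 with $d=2B$ and $Q=|\Phi|+B+1$.

Given $\pi$, compute a summary around the encoding of $\phi\circ\pi$ for each $\phi\in\Phi$. Call a row *retrieved* if its encoding lies in one of these summaries. Compute the prices of the distinct retrieved rows. Accept if there are at least $t$ retrieved rows, counted with multiplicity, and the $t$ cheapest have total price at most $B$. This takes the stated time, and acceptance gives a solution.

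Conversely, suppose that some set $I$ of $t$ rows has total price at most $B$. Choose such a set with as few unretrieved rows as possible. It contains at most $|\Phi|$ distinct rows of price zero and at most $B$ rows of positive price. So it contains fewer than $Q$ distinct rows.

Suppose that a row $\mathbf a$ of $I$ is not retrieved. Apply (S1) to the summary for a pattern attaining the price of $\mathbf a$. This gives $Q$ distinct retrieved rows of no greater price. One of them is outside $I$ and can replace $\mathbf a$, contradicting the choice of $I$. Thus all rows of $I$ are retrieved, and we accept. ∎

### 5.3 The Algorithm and Its Time Complexity

**Theorem 16.** *Given a set of at most $M$ strings in $(L\cup\{\bot\})^n$ that contains all tree strings, Pattern Fitting can be solved in time*
$$2^{O(B)}\,|L|^B\,(|L||\Sigma||\Phi|)^{O(1)}\,(M+m)^2\,n^2 .$$

*Proof.* Apply Corollary 13 to the given set, and discard the output strings that violate the lists $L_j$. Test each remaining labeling by Lemma 15, and accept if some test succeeds.

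If the instance has a solution, then by Lemma 14 one of the tested labelings is optimal for its rows and patterns. So the algorithm is correct. There are at most $(256|L|)^BM^2$ tests, which gives the time bound. ∎

## 6 Feature Selection, Low Rank and Constrained Clustering

In all three problems, deleting more rows or columns never increases the cost. We may therefore assume that exactly $\ell$ are deleted and that at least one remains. What is left is to count the tree strings.

*Proof of Theorem 1 and Theorem 2(1).* A row with more than $k+B$ distinct symbols costs more than $B$ under every partition, so it belongs to no set $I$ with $\operatorname{opt}_k(I)\le B$. Set $t=m-\ell$ and then delete these rows. Renaming the symbols within a row changes the cost of no partition, so we may assume that $\Sigma=[k+B]$.

Take $L=L_j=[k]$, and let $\Phi$ consist of all maps $[k]\to\Sigma$. Choosing patterns for the rows in $I$ is the same as choosing $k$ centers in $\Sigma^I$. So this instance of Pattern Fitting is equivalent to the given one.

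A tree $T_\sigma$ has at most $k$ leaves, and each inner node has at least two children. Hence it has at most $k-1$ inner nodes and $2k-2$ edges. Its string is determined by:

- its shape, with $2^{O(k)}$ choices;
- the rows at its inner nodes, with at most $m^{k-1}$ choices;
- the symbols on its edges, with at most $(k+B)^{2k-2}$ choices;
- the assignment of labels to leaves, with at most $k^k$ choices.

Enumerating these descriptions gives $M=(k+B)^{O(k)}m^{k-1}$ strings, each computed in time $k^{O(1)}n$. Since $(k+B)^k\le k^ke^B$, both $M/m^{k-1}$ and $|\Phi|$ are at most $k^{O(k)}2^{O(B)}$. Theorem 16 now gives Theorem 1.

For Theorem 2(1), apply Lemma 14 to any $I$ with $\operatorname{opt}_k(I)\le B$ and to optimal centers for $I$. It shows that the list from Corollary 13, which does not depend on $I$, contains an optimal partition for $I$. ∎

The other two problems use the following observation. Deleting from $\sigma$ the pairs that no node uses does not change $T_\sigma$. After this deletion, *each pattern separates two labels that no earlier pattern separates*.

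*Proof of Theorem 4.* Transpose the matrix and let $t=n-\ell$. Let $L$ and all lists be $\mathrm{GF}(p)^r$, and let $\Phi$ be the set of linear forms on $L$. A matrix has rank at most $r$ exactly when its entries can be written as $\phi_i(\pi(j))$, so the two instances are equivalent.

A form that separates two labels not separated by the earlier forms lies outside their span. By the observation, sequences of length at most $r$ give all tree strings. Apply Theorem 16 with $M=(np^r+1)^r$. ∎

*Proof of Theorem 5.* Reject if some relation is empty. Otherwise transpose the matrix and let $t=n-\ell$. Take $L=\Sigma^k$ with the lists $R_1,\dots,R_m$, and let $\Phi$ consist of the $k$ coordinate projections. A labeling is then a valid tuple of centers, and a pattern assigns a point to one center.

By the observation, no projection needs to occur twice in $\sigma$. Apply Theorem 16 with $M=(nk+1)^k$. ∎

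## 7 The Algorithm for $k$-Clustering with Column Outliers

We combine Corollary 13 with color coding, which was applied to this kind of problem in [8, 3]. By [2], one can construct in time $2^{O(B)}n^{O(1)}$ a family of $2^{O(B)}\log n$ colorings of $[n]$ with $2B$ colors such that every set of at most $2B$ elements is colored injectively by one of them.

*Proof of Theorem 6.* By renaming symbols within rows, assume that $|\Sigma|\le n$. Consider a nonempty cluster of cost at most $B$ whose center takes a most frequent symbol in each coordinate. A uniformly random column of the cluster shows that this center is $B$-supported by the input columns. Corollary 13 therefore gives a set $\mathcal C$ of $2^{O(B)}|\Sigma|^Bn^2$ vectors such that every yes-instance has a solution with all centers in $\mathcal C$.

We normalize such a solution. Let $v_1,v_2,\dots$ be the distinct column values, with multiplicities $w_1\ge w_2\ge\cdots$. Assign the retained columns to nearest centers, breaking ties consistently, so that each value occurs in at most one cluster. Call a nonempty cluster *composite* if it contains at least two values, and *simple* otherwise. A cluster with $h\ge2$ values costs at least $h/2$, so the composite clusters contain at most $2B$ values in total.

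A simple cluster may take all copies of its value at cost zero. It may also exchange its value for an unused value of smaller index. Hence we may assume that, for some $s\geq 0$, the simple clusters are exactly those values among $v_1,\dots,v_s$ that occur in no composite cluster, each with all its copies. We try every $s$.

Consider a cluster with center $c\in\mathcal C$ that contains $x_a$ copies of $v_a$ for each $a$ in an index set $K$, where $1\le x_a\le w_a$. Its *signature* is
$$\Big(\sum_{a\in K}x_a\,d_H(v_a,c),\quad 1-|K\cap[s]|,\quad \sum_{a\in K}x_a-\sum_{a\in K\cap[s]}w_a\Big).$$
Take any clusters with disjoint sets $K$, and add a simple cluster for each unused value among $v_1,\dots,v_s$. The resulting cost, number of clusters and number of retained columns are given by $(0,s,w_1+\dots+w_s)$ plus the sum of the signatures. We need this triple to have first entry at most $B$, second at most $k$, and third at least $n-\ell$.

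Try each coloring of the values from the family above. For every $c\in\mathcal C$ and every nonempty color set $S$, compute all signatures of clusters with center $c$ that use exactly one value of each color in $S$ and no other values. Dynamic programming does this by adding one color at a time. A second dynamic program over color sets computes all sums of signatures with pairwise disjoint color sets, including the empty sum.

There are polynomially many possible triples, so the total time is $2^{O(B)}|\mathcal C|(nm)^{O(1)}$. Every suitable sum gives a solution. Conversely, a suitable sum is found when the values in the composite clusters receive distinct colors. ∎

## 8 Lower bounds

All three constructions use the following fact. Suppose that $k$ columns are pairwise distinct on the selected rows and that each occurs $B+1$ times. In a clustering of cost at most $B$, some copy of each has cost zero, so these columns are exactly the centers. We call them *anchors*.

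### 8.1 The Size of Complete Lists

*Proof of Theorem 2(2).* Fix an integer $w>(k-1)/\varepsilon$. Let $V$ be the disjoint union of sets $V_1,\dots,V_{k-1}$ of size $2w-1$. Put $T=\binom{2w-1}{w}$ and $B=|V|T$, and let $D$ be large.

The columns are the pairs in $V\times[D]$, together with $B+1$ copies of each of the anchors $0,\dots,k-1$. There is a row for every $g\in[k-1]$, every $w$-subset $U\subseteq V_g$ and every map $\beta\colon U\to[D]$. It has ones in the columns $(x,\beta(x))$ for $x\in U$ and in the copies of anchor $g$, and zeros elsewhere. Thus $m=(k-1)TD^w$.

Given $\beta\colon V\to[D]$, select the $(k-1)T$ rows defined by its restrictions. On these rows, anchor $0$ is zero, and the other anchors have disjoint supports of size $T$. For $x\in V_g$, the column $(x,\beta(x))$ has $Tw/(2w-1)>T/2$ ones, all in the support of anchor $g$. Its unique nearest anchor is therefore $g$. All other columns in $V\times[D]$ are zero.

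Hence the optimal cost is at most $B$, the optimal partition is unique, and it determines $\beta$. A complete list has at least $D^{(k-1)(2w-1)}=\Omega(m^{2k-2-(k-1)/w})$ members. This exceeds $m^{2k-2-\varepsilon}$ for large $D$. ∎

*Proof of Theorem 2(3).* For a large integer $s$, put $b=4C$, $n_0=bks$ and $B=bn_0$. The columns are $[n_0]$ and $B+1$ copies of each of the anchors $1,\dots,k$. For every $u\in[k]$ and every $s$-subset $S\subseteq[n_0]$, there is a row $(u,S)$ with ones exactly in $S$ and in the copies of anchor $u$. Since $eb\le k$, we have $m\le k(ebk)^s\le k^{2s+1}$, and so $m^{Ck}\le k^{Ck+n_0/2}$.

Take any $\pi\colon[n_0]\to[k]$ whose classes have equal size. Split each $\pi^{-1}(u)$ into $b$ sets $S$ of size $s$, and select the corresponding rows $(u,S)$. Each column $j\in[n_0]$ is at distance $b-1$ from anchor $\pi(j)$ and at distance $b+1$ from every other anchor. So the optimal cost is at most $B$, and the unique optimal partition determines $\pi$.

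The number of such maps $\pi$ is the largest of at most $(n_0+1)^k$ multinomial coefficients that sum to $k^{n_0}$. For large $s$ it is therefore at least
$$\frac{k^{n_0}}{(n_0+1)^k}\ \ge\ k^{n_0/3}\,m^{Ck}=k^{B/(12C)}m^{Ck}.\qquad∎$$

### 8.2 The Dependence on $B$

We reduce from Clique with a budget logarithmic in the size of the graph. Boucher, Lo and Lokshtanov [4] previously encoded Clique by random columns, with costs analyzed as random walks, to rule out efficient approximation schemes for consensus with outliers. Our columns are designed so that their cost counts triangles. To derandomize them we use the following result.

**Proposition 17 ([17, 1]).** *There is a computable function $f$ with the following property. Given $\nu\geq 2$, $\kappa$ and a rational $\delta>0$, one can construct in time $f(\kappa,\delta)\nu^{O(1)}$ a multiset of at most $f(\kappa,\delta)\log\nu$ strings in $\{0,1\}^\nu$ in which any set of at most $\kappa$ coordinates is within statistical distance $\delta$ of uniform.*

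We also need a standard case of the Kruskal–Katona theorem.

**Lemma 18.** *For $q\geq 3$, a graph with $\binom q2$ edges has at most $\binom q3$ triangles, with equality only if its edges form a $q$-clique.*

*Proof.* A vertex of degree $d$ lies in at most $\min\{\binom d2,\binom q2-d\}\le d(q-2)/2$ triangles. The inequality is strict unless $d\in\{0,q-1\}$. Summing over the vertices gives the bound. In the case of equality, all nonisolated vertices have degree $q-1$, so there are exactly $q$ of them. ∎

**Lemma 19.** *Fix $k\ge2$. There is a computable function $h$ such that an instance $(G=(V,E),q)$ of Clique can be transformed in time $h(q)|V|^{O(1)}$ into an equivalent binary instance of Feature Selection with $k$ clusters and $B\le h(q)\log|V|$.*

*Proof.* By adding universal vertices, assume that $q$ is a positive multiple of $4$. We may also assume that $|E|\ge\binom q2$. Then $t=\binom q2+1$ is odd and at least $7$. We use the alphabet $\{-1,1\}$ and begin with $k=2$. The rows are indexed by $E\cup\{\star\}$, and $\ell=|E|+1-t$.

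*A random column.* Take uniform signs $z_v$ for $v\in V$ and signs $\eta_e$ of mean $\rho\in(0,1)$ for $e\in E$, all independent. The value of $\rho$ is fixed below. Put
$$x_\star=-1,\qquad x_{uv}=z_uz_v\eta_{uv}.$$
For a set $I$ of $t$ rows, let $g=|\sum_{i\in I}x_i|$. On these rows, the distance from the column to the nearer constant vector is $(t-g)/2$.

Consider the Fourier expansion $g=\sum_{T\subseteq I}\hat g_{|T|}\prod_{i\in T}x_i$. The coefficients depend only on $t$ and $|T|$, have absolute value at most $t$, and vanish for odd $|T|$. If $S$ is a sum of $t-4$ independent uniform signs, then
$$\hat g_4=\tfrac1{16}\,\mathbb E\big[|S+4|-4|S+2|+6|S|-4|S-2|+|S-4|\big]=\tfrac18\big(\Pr[|S|=3]-\Pr[|S|=1]\big).$$
The second equality uses that $S$ is odd. Hence $\alpha=-\hat g_4$ is positive.

The expectation of $\prod_{i\in T}x_i$ is zero unless every vertex has even degree in $T\cap E$. In that case it is $\pm\rho^{|T\cap E|}$, with the minus sign exactly when $\star\in T$. So a nonempty set $T$ of even size contributes only if it is a triangle together with $\star$, or if it contains at least four edges.

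Let $\tau(I)$ be the number of triangles in $I\cap E$ if $\star\in I$, and let $\tau(I)=0$ otherwise. We have shown that
$$\big|\mathbb Eg-\hat g_0-\alpha\rho^3\tau(I)\big|\le t2^t\rho^4 .$$
Fix $\rho=2^{-s}$, depending only on $q$, so that $t2^t\rho\le\alpha/8$.

*The matrix.* Each $\eta_e$ can be generated from $s+1$ uniform bits. The whole column thus uses $|V|+(s+1)|E|$ bits, and any $t$ of its entries depend on at most $\kappa=t(s+3)$ of them. Apply Proposition 17 with $\delta=\alpha\rho^3/(8t)$, and create one column for each string. The number $n_0$ of these columns is at most $\log|V|$ times a computable function of $q$. Since $0\le g\le t$, the average $\bar g(I)$ of $g$ over these columns satisfies, for every $I$,
$$\big|\bar g(I)-\hat g_0-\alpha\rho^3\tau(I)\big|\le\alpha\rho^3/4 .$$
Set
$$B=\Big\lfloor\frac{n_0}2\Big(t-\hat g_0-\alpha\rho^3\Big(\binom q3-\frac12\Big)\Big)\Big\rfloor ,$$
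and add $B+1$ copies of each of the two constant columns as anchors.

With these centers, the cost of $I$ is the integer $n_0(t-\bar g(I))/2$. It is at most $B$ exactly when $\tau(I)\ge\binom q3$. By Lemma 18, such a set $I$ exists if and only if $G$ has a $q$-clique.

*More clusters.* For $k>2$, keep $\ell$ and $B$. For each $a\in[k-2]$, add $\ell+1$ rows and $B+1$ columns of *kind* $a$. A new entry is $1$ if its row and column have the same kind, and $-1$ otherwise.

Every selection retains a row of each kind and at least $t$ old rows. The two old anchors and the $k-2$ new kinds of columns are therefore the centers. No old column is closer to a new anchor than to the all-$(-1)$ anchor. So the cost of a selection equals the cost of its old rows in the instance with two clusters, and the answer is unchanged. ∎

*Proof of Theorem 3.* Run the assumed algorithm on the instance from Lemma 19. If $\lambda(B)\ge h(q)$, then $2^{B/\lambda(B)}\le|V|$. Otherwise $B$ is bounded by a computable function of $q$. In both cases Clique is solved in fixed-parameter time, so $\mathsf{FPT}=\mathsf W[1]$. ∎

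## 9 Conclusion

Feature Selection can be solved in time $k^{O(k+B)}m^{2k-2}n^2$ over any alphabet, and Robust $\ell_0$-Low Rank Approximation can be solved with an exponent linear in the rank. For fixed $k$, the dependence $2^{O(B)}$ for Feature Selection is optimal unless $\mathsf{FPT}=\mathsf W[1]$.

We proved that the exponent $2k-2$ and the factor $k^{\Theta(B)}$ are optimal for complete lists. We have not proved this for the decision problem, where an algorithm needs to find only one good set of features. It remains open how small the exponent can be there, and whether time $2^{O(B)}m^{O(k)}n^{O(1)}$ is achievable.

A second question concerns Boolean rank. Boolean patterns do not obey the dimension argument of Section 6, so our proof does not give an exponent linear in the rank for that variant.
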